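\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AAA}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}

\title{Adversarial Streaming with Advice:\\ A Short Proof via Noisy Polls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sketch that is accurate on every fixed stream may fail when the updates depend on its earlier answers. Sadigurschi, Shechner, and Stemmer showed that a little outside help prevents this: given one bit of {\em advice} per $\eta$ queries, any linear sketch of size $s$ can be made adversarially robust in space $\approx\eta s^2$. Their proof relies on three theorems from differential privacy. We give a short, self-contained proof with a slightly better space bound. Queries are answered by polling random copies of the sketch, and the analysis rests on two facts:
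\begin{itemize}
\item A poll would be reliable if the copies it reads had been silent in all earlier polls. This is Hoeffding's inequality.
\item Silencing these copies has little effect on the game. This is a one-line second moment calculation.
\end{itemize}
The Cauchy--Schwarz inequality combines the two. We also streamline the proof of the companion theorem on adversaries with {\em bounded interruptions}.
\end{abstract}

\section{Introduction}

A streaming algorithm reads a long sequence of updates while keeping only a short summary of it. Since the work of Alon, Matias, and Szegedy~\cite{AMS}, randomized summaries have been found for many statistics. We consider the task of tracking a function $g:X^*\to\R$, where $X$ is a finite set, over a stream of length $m\geq2$. For $\alpha\in(0,1)$, a number is {\em $\alpha$-accurate} for a stream $\vec x$ if it lies in the interval $I(\vec x)=(1\pm\alpha)\cdot g(\vec x)$.

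\begin{definition}
An algorithm is an {\em oblivious} algorithm for $g$, with accuracy $\alpha$ and failure probability $\beta$, if for each fixed $\vec x\in X^m$ its estimates on the $m$ prefixes of $\vec x$ are all $\alpha$-accurate with probability at least $1-\beta$.
\end{definition}

This promises nothing about a stream that is correlated with the algorithm's coins.

\subsection{The (Plain) Adversarial Model}

In the adversarial model~\cite{BJWY}, the updates and the query times are chosen by an opponent who has seen all previous answers. An algorithm is {\em robust} if, against every such opponent, all of its answers are accurate except with a prescribed failure probability. Hassidim et al.~\cite{HKMMS} gave the following general reduction.

\begin{theorem}[\cite{HKMMS}, informal]\label{thm:sqrt}
About $\sqrt T$ independent copies of an oblivious algorithm suffice to answer $T$ adversarial queries.
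\end{theorem}

A polynomial dependence on $T$ is unavoidable in general~\cite{KMNS}. Sadigurschi, Shechner, and Stemmer~\cite{SSS} introduced two relaxed models in which it disappears.

\subsection{Our Results}

Our main contribution is a simpler proof of the generic reduction of~\cite{SSS} for the advice model. We also treat their second model, where the gain is more modest.

\subsubsection{Adversarial Streaming with Advice (ASA)}

The ASA game has a rate parameter $\eta\in\N$, and each of its $m$ rounds proceeds as follows.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\begin{enumerate}[itemsep=1pt]
\item The adversary supplies an update $x_i\in X$ and decides whether to query.
\item If queried, the algorithm sends the adversary an estimate of $g(x_1,\dots,x_i)$.
\item After every $\eta$th query, the algorithm names a predicate $X^*\to\{0,1\}$ and learns its value on $(x_1,\dots,x_i)$. The adversary sees only the estimates.
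\end{enumerate}}}
\medskip

\begin{theorem}[\cite{SSS}; informal version of Theorem~\ref{thm:main}]\label{thm:intro}
Every oblivious linear algorithm with space $s$ can be turned into a robust algorithm for the ASA game with space $\approx\eta s^2$, however many queries are asked.
\end{theorem}

The plan of~\cite{SSS}, which we keep, is a race. A batch of $k$ sketches survives about $k^2$ queries, while the advice delivers a fresh batch within $\eta sk$ queries. So $k\approx\eta s$ suffices. The difficulty lies in the first claim. In~\cite{SSS} it is derived from a private median algorithm~\cite{MT}, the advanced composition theorem~\cite{DRV}, and the generalization theorem for differential privacy~\cite{DFHPRR,BNSSSU}. Together, these show that most sketches in the batch remain accurate.

We never need to show this. We split the batch into $\ell$ groups of size $n$ and answer by binary search. Each comparison is decided by a {\em poll}, a majority of noisy votes cast by one random member of each group. A given poll reads only $\ell$ sketches, so we ask what would have happened had these $\ell$ been silent until now. They would be independent of the stream, and the poll would err with probability $e^{-\Omega(\ell)}$. Silencing them shifts the bias of each earlier vote by $O(1/n)$, and such shifts accumulate in squares. Hence the error bound survives for $\Omega(n^2)$ polls. This is Lemma~\ref{lem:poll}, which replaces all three theorems above.

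\subsubsection{Adversarial Streaming with Bounded Interruptions (ASBI)}

In the ASBI game there is no advice, and the adversary is restricted by a parameter $R\in\N$.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\begin{enumerate}[itemsep=1pt]
\item The adversary writes down a {\em plan}, which is a stream in $X^m$.
\item In round $i$, the algorithm reads the $i$th entry of the plan and publishes an estimate. The adversary may then {\em interrupt} and rewrite the unread entries, at most $R$ times in total.
\end{enumerate}}}
\medskip

\begin{theorem}[\cite{SSS}; informal version of Theorem~\ref{thm:asbi}]
Every oblivious algorithm with space $s$ can be made robust to $R$ interruptions in space $O(Rs)$.
\end{theorem}

The construction in~\cite{SSS} is a form of sketch switching~\cite{BJWY}, with one family of copies for answering and another for checking. We observe that a single chain of $R+2$ copies can do both jobs.

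\subsection{Additional Related Works}

The closest work besides~\cite{SSS} is Blanc's study of subsampling in adaptive data analysis~\cite{Blanc}. Our search procedure is his approximate median mechanism, with the votes passed through randomized response~\cite{Warner}, and we claim no novelty for it.\footnote{To our recollection, an earlier version of~\cite{Blanc} also perturbs the votes and works with $\chi^2$-divergence.} His theorem could replace differential privacy in a proof of Theorem~\ref{thm:intro}. Its proof, however, passes through a leave-many-out stability notion, a bound on mutual information, and a direct product theorem that boosts the confidence. Our argument obtains exponentially small error directly.

The individual tools we use are familiar. Comparison with an experiment that leaves out a sample is central to Feldman and Steinke~\cite{FS}. Our second moment bound and our use of Cauchy--Schwarz are the composition and probability preservation properties of R\'enyi divergence of order two~\cite{LSS,Mironov}. Esposito, Gastpar, and Issa~\cite{EGI} derived generalization bounds from inequalities of the latter kind. What we add is the choice of hybrid, which silences exactly the copies that one poll is about to read.

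Jung et al.~\cite{JLNRSS} simplified the generalization theorem for differential privacy, one of the three ingredients of the original proof. Beimel et al.~\cite{BKMNSS} combined sampled copies with a private median to speed up dynamic algorithms. Woodruff and Zhou~\cite{WZ} give a recent account of the privacy-based framework. For specific problems such as $F_2$ estimation, small-space robust algorithms are now known even without advice~\cite{GLWYZ,GLLMWYZ}.

\section{Preliminaries}

We need only the following consequence of the notion of linearity in~\cite{SSS}, where merging is vector addition.

\begin{definition}[Linear algorithm]
A {\em linear} algorithm $\AAA$ with space $s$ draws a seed $r$ and maintains a sketch $\sigma_r(\vec x)\in\{0,1\}^s$ of the stream $\vec x$. Its estimate $\AAA(r,\vec x)$ is computed from $r$ and $\sigma_r(\vec x)$. The sketch $\sigma_r(\vec x\circ\vec y)$ of a concatenation can be computed by {\em merging} $\sigma_r(\vec x)$ and $\sigma_r(\vec y)$. The seed and all of these operations fit in $O(s)$ bits.
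\end{definition}

\paragraph{The range of the estimates.}
The proof in~\cite{SSS} assumes that nonzero estimates have magnitude between $m^{-O(1)}$ and $m^{O(1)}$. It rounds them to powers of $1+\alpha$ and absorbs the rounding error into the accuracy (see the footnote in the proof of Theorem~3.4 there). We express this convention by letting the estimates of $\AAA$ lie in a fixed set $Z\subset\R$ of size $2^d$, with $d\geq1$. The rounding of~\cite{SSS} gives $d=O(\log(\frac1\alpha\log m))$. To obtain their space bound we need only
\begin{equation}\label{eq:range}
d=O\left(\log\frac{m}{\alpha\beta}\right),
\end{equation}
which also allows unrounded estimates with this many bits. Our reduction itself loses nothing in accuracy.

\subsection{Preliminaries from Probability}

The only result that we import is a special case of Hoeffding's inequality.

\begin{theorem}[\cite{Hoeffding}]\label{thm:hoeffding}
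Given $\ell$ independent events, each of probability at least $2/3$, the probability that at most $\ell/2$ of them occur is at most $e^{-2\ell(1/6)^2}=e^{-\ell/18}$.
\end{theorem}

\section{Adversarial Streaming with Advice (ASA)}

Throughout this section, $\AAA$ is an oblivious algorithm for $g$ with accuracy $\alpha$, failure probability $1/10$, and estimates in $Z$. All streams on which it is queried have length between $1$ and $m$.

\subsection{Answering Queries by Polling}

Take $\ell$ groups of $n$ copies of $\AAA$, where $\ell$ is odd and all $n\ell$ seeds are independent. Procedure \texttt{Search} uses them to answer one query.

\begin{algorithm}[ht]
\caption{\bf \texttt{Search}}
{\bf Input:} The $n\ell$ copies of $\AAA$, after they have read a stream $\vec x$.

\smallskip
{\bf Subroutine \texttt{Poll}$(v)$:}
\begin{enumerate}[itemsep=0pt,topsep=2pt]
\item From each group pick a uniformly random copy. If its seed is $r$, it {\em reports} $\1\{\AAA(r,\vec x)\geq v\}$.
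\item Flip each report independently with probability $1/4$. The resulting $\ell$ bits are the {\em votes}.
\item Return the majority vote.
\end{enumerate}

{\bf Main procedure:} Repeat $d$ times, starting from the candidate set $Z$. Let $v$ be the least element in the upper half of the candidates. Keep the upper half if \texttt{Poll}$(v)$ returns $1$, and the lower half otherwise. Output the last remaining candidate $z$.
\end{algorithm}

Call a bit {\em justified} for $(\vec x,v)$ if it equals $\1\{y\geq v\}$ for some $y\in I(\vec x)\cap Z$. A poll {\em errs} if the bit it returns is not justified.

\begin{lemma}\label{lem:search}
If none of its $d$ polls errs, then \texttt{Search} outputs $z\in I(\vec x)$.
\end{lemma}

\begin{proof}
The set $I(\vec x)\cap Z$ is nonempty, since $\AAA$ is accurate with positive probability. Either $z=\min Z$ or \texttt{Poll}$(z)$ returned $1$, so this set has an element $\geq z$. Either $z=\max Z$ or the poll at the successor of $z$ in $Z$ returned $0$, so it also has an element $\leq z$. As $I(\vec x)$ is an interval, it contains $z$.
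\end{proof}

\begin{lemma}\label{lem:poll}
Suppose that an adversary, whose coins are independent of the seeds, names $T$ streams one after another, and receives the output of \texttt{Search} on each before naming the next. If $n^2\geq48dT$, then each of the $dT$ polls errs with probability at most $e^{-\ell/72}$.
\end{lemma}

\begin{proof}
Fix the adversary's coins and an index $\tau\leq dT$, and let $B$ be the event that poll $\tau$ errs. The $\ell$ copies picked by poll $\tau$ are independent of the seeds and of the earlier polls. Fix them too, and call them {\em marked}.

Let $\vec r$ be the list of all seeds, and let $h\in\{0,1\}^{(\tau-1)\ell}$ list the votes cast before poll $\tau$. Each prefix of $h$ determines the stream, the threshold, and the group of the next vote. In particular, $h$ determines the pair $(\vec x,v)$ of poll $\tau$, so $B$ is determined by $\vec r$, $h$, and the flips of poll $\tau$.

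Let $P$ denote probability in the real game. Let $Q$ denote probability in a hybrid game, which differs in one respect: {\em before poll $\tau$, a marked copy reports $0$ whenever it is picked.}

\medskip\noindent{\em The hybrid poll rarely errs.}
Under $Q$, the marked seeds are independent of $h$. So, given $h$, the $\ell$ events ``the marked copy of group $j$ is accurate on $\vec x$ and its report in poll $\tau$ is not flipped'' are independent, and each has probability at least $\frac9{10}\cdot\frac34>\frac23$. Each of these events yields a justified vote. If more than half of the votes are justified, then one of them agrees with the majority, and the poll does not err. By Theorem~\ref{thm:hoeffding},
\[
Q(B)\leq e^{-\ell/18}.
\]

\noindent{\em The two games are close.}
Fix $\vec r$ and a proper prefix of $h$. If $a$ of the $n$ copies in the current group would report $1$, then the next vote is $1$ with probability $\frac14+\frac a{2n}$. The hybrid changes $a$ by at most one. Hence the values $p$ and $q$ of this probability in the two games lie in $[\frac14,\frac34]$ and differ by at most $\frac1{2n}$, so
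\[
\frac{p^2}{q}+\frac{(1-p)^2}{1-q}=1+\frac{(p-q)^2}{q(1-q)}\leq1+\frac4{3n^2}.
\]
Let $L=P(h\mid\vec r)/Q(h\mid\vec r)$. Summing out the votes one at a time, from last to first, gives
\[
\E_Q[L^2\mid\vec r]=\sum_h\frac{P(h\mid\vec r)^2}{Q(h\mid\vec r)}\leq\left(1+\frac4{3n^2}\right)^{dT\ell}\leq e^{\ell/36}.
\]

\noindent{\em Conclusion.}
The seeds have the same distribution in both games, and so do the independent flips of poll $\tau$. Therefore $P(B)=\E_Q[\1_B\cdot L]$, and by Cauchy--Schwarz,
\[
P(B)\leq\sqrt{Q(B)\cdot\E_Q[L^2]}\leq\sqrt{e^{-\ell/18}\cdot e^{\ell/36}}=e^{-\ell/72}.\qedhere
\]
\end{proof}

\begin{remark}
Linearity has not been used so far. Taking $n=\lceil\sqrt{48dT}\rceil$ and $\ell=O(\log(dT/\beta))$, the two lemmas prove Theorem~\ref{thm:sqrt} with $O(\sqrt{dT}\log(dT/\beta))$ copies and failure probability $\beta$. This equals the sample size in Blanc's median theorem~\cite{Blanc}.
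\end{remark}

\subsection{A Generic Construction for the ASA Model}

Now let $\AAA$ be linear with space $s$. Algorithm \texttt{PollAndRefresh} replaces its copies every $T$ queries. As in~\cite{SSS}, the new copies sketch the recent updates themselves and obtain the sketch of the older updates from the advice.

\begin{algorithm}[ht]
\caption{\bf \texttt{PollAndRefresh}$(\beta,m,\eta)$}
{\bf Constants:} $\ell$ is the least odd integer $\geq72\ln(md/\beta)$, \ $n=48\eta sd\ell$, \ $k=n\ell$, \ $T=\eta sk$.
\begin{enumerate}[itemsep=1pt,topsep=3pt]
\item Start $k$ {\em active} copies of $\AAA$ with independent seeds, arranged in $\ell$ groups of $n$.
\item Repeat the following {\em epoch} until the stream ends.
\begin{enumerate}[itemsep=1pt,topsep=1pt]
\item Let $t$ be the number of updates read so far. Start $k$ {\em waiting} copies on the empty stream, with fresh independent seeds $r_1,\dots,r_k$.
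\item Until $T$ more queries have been answered, feed each update to all copies and answer each query by \texttt{Search} on the active copies. Spend the $T/\eta=sk$ advice bits that these queries earn on the $sk$ bits of the sketches $\sigma_{r_j}(x_1,\dots,x_t)$, $j\in[k]$.
\item For each $j$, merge $\sigma_{r_j}(x_1,\dots,x_t)$ with the sketch of waiting copy $j$. The results replace the active copies.
\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{theorem}[Theorem 3.5 of \cite{SSS}, with a sharper bound]\label{thm:main}
Let $g$ be a real valued function, let $\alpha,\beta\in(0,1)$, and let $\eta\in\N$. Suppose that $\AAA$ is an oblivious linear algorithm for $g$ with space $s$, accuracy $\alpha$, failure probability $1/10$, and estimates in a set of size $2^d$. Then \texttt{PollAndRefresh} is robust in the ASA game with rate $\eta$, accuracy $\alpha$, and failure probability $\beta$, and it uses space
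\[
O\left(\eta s^2\,d\,\log^2(md/\beta)\right).
\]
Under~\eqref{eq:range}, this is $O\left(\eta s^2\log(m/\beta)\log^2(m/(\alpha\beta))\right)$.
\end{theorem}

\begin{proof}
Once $t$ and $r_j$ are given, each bit of $\sigma_{r_j}(x_1,\dots,x_t)$ is a predicate of the stream, so the advice requests are legal. Waiting copy $j$ has sketched exactly the updates after time $t$. By linearity, the active copies therefore always hold sketches of the entire stream so far.

Fix an epoch. The seeds of its active copies have no influence on any answer given before it begins. Thus the ASA adversary, together with a simulation of the earlier epochs, is an adversary as in Lemma~\ref{lem:poll}. (If the stream ends early, let it name arbitrary streams for the remaining queries.) Our constants satisfy $48dT=48d\eta s\ell n=n^2$. Hence, for each $\tau\leq md$, the probability that the $\tau$th poll of the execution takes place and errs is at most $e^{-\ell/72}\leq\beta/(md)$. There are at most $md$ polls. By a union bound and Lemma~\ref{lem:search}, all answers are $\alpha$-accurate with probability at least $1-\beta$.

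The algorithm stores $2k$ copies of $\AAA$, the $sk$ advice bits of the current epoch, and a few counters. This takes $O(sk)=O(\eta s^2d\ell^2)$ bits. Finally, write $M=\log(m/\beta)$ and $\Lambda=\log(m/(\alpha\beta))\geq M$. If $d=O(\Lambda)$, then $\ell^2=O(M^2+\log^2\Lambda)=O(M\Lambda)$, and so $d\ell^2=O(M\Lambda^2)$.
\end{proof}

\section{Adversarial Streaming with Bounded Interruptions (ASBI)}

This section is independent of the previous one, and needs neither linearity nor a finite range.

\subsection{A Generic Construction for the ASBI Model}

\begin{theorem}[Theorem 4.1 of \cite{SSS}]\label{thm:asbi}
Suppose that $\AAA$ is an oblivious algorithm for $g$ with space $s$, accuracy $\alpha$, and failure probability $\beta$. For every $R\geq1$ there is an algorithm with space $O(Rs)$ that is robust to $R$ interruptions, with accuracy $5\alpha$ and failure probability $(2R+3)\beta$.
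\end{theorem}

We may assume that $\alpha<1/5$, since otherwise the answer $0$ is always $5\alpha$-accurate. Call two numbers {\em compatible} if both lie in $(1\pm\alpha)\gamma$ for some real $\gamma$. Two $\alpha$-accurate estimates are compatible. A number compatible with an $\alpha$-accurate estimate is $5\alpha$-accurate, because $\frac{(1-\alpha)^2}{1+\alpha}\geq1-5\alpha$ and $\frac{(1+\alpha)^2}{1-\alpha}\leq1+5\alpha$.

\begin{algorithm}[ht]
\caption{\bf \texttt{Chain}$(R)$}
\begin{enumerate}[itemsep=1pt,topsep=3pt]
\item Start independent copies $\AAA_0,\dots,\AAA_{R+1}$ of $\AAA$, and set a pointer $j=0$.
\item In each round, feed the update to all copies, and let $y_0,\dots,y_{R+1}$ be their estimates. If $j\leq R$ and $y_j,y_{j+1}$ are incompatible, increase $j$ by one. Then output $y_j$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:asbi}]
Fix the adversary's coins, and let $\vec w_0$ be its initial plan. For $1\leq j\leq R+1$, let $G_j$ be the variant of the game in which the pointer is barred from reaching $j$. The real game agrees with $G_j$ up to and including the update of the round in which the pointer reaches $j$. Let $\vec u_j$ be the stream read in $G_j$, and let $\vec w_j$ be the plan just after the $j$th interruption in $G_j$ (or $\vec u_j$, if there is none). Neither stream depends on the coins of $\AAA_j$. So, except with probability $(2R+3)\beta$, copy $\AAA_0$ is accurate throughout $\vec w_0$, and every other $\AAA_j$ is accurate throughout both $\vec u_j$ and $\vec w_j$. Assume this.

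In a round that starts with the pointer at $j\leq R$, the stream so far is a prefix of $\vec u_{j+1}$. Hence $y_{j+1}$ is $\alpha$-accurate, and the output is $5\alpha$-accurate whether or not the pointer moves.

It remains to show that the pointer never reaches $R+1$. We show by induction that it reaches $j$ only after at least $j$ interruptions. This is trivial for $j=0$. Suppose that it holds for $j$, and that the pointer moves from $j$ to $j+1$ after exactly $j$ interruptions. All of them preceded its arrival at $j$, so the current plan is $\vec w_j$. Then $y_j$ and $y_{j+1}$ are both $\alpha$-accurate, hence compatible, a contradiction.
\end{proof}

\end{document}
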